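# The mixed commutator formula for unitary groups: PI rings, rank two, and congruence subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazrat, Vavilov and Zhang proved the mixed commutator formula in Bak's unitary group GU(2n,A,Λ) for quasi-finite A and n ≥ 3. We prove it for all locally PI rings, in a stronger form in which neither entry of the commutator has to be elementary. For n = 2 the formula is false in general. We correct it, and find the sharp conditions for both the original and the corrected formula. For quasi-finite rings we also prove a multiple commutator formula for congruence subgroups, with arbitrary form ideals and bracketing. In particular, Problems 4 and 5 of Hazrat, Vavilov and Zhang have negative answers as stated, and we prove corrected versions of both.

## 1. Introduction

Let $(A,\Lambda)$ be a form ring and $n\ge2$. Write $G=\mathrm{GU}(2n,A,\Lambda)$ and $E=\mathrm{EU}(2n,A,\Lambda)$. For a form ideal $\mathfrak I$, let $G(\mathfrak I)$ be the principal congruence subgroup and $E(\mathfrak I)$ the relative elementary subgroup. Let $\mathfrak I\circ\mathfrak J$ be the symmetrised product of form ideals. Definitions are recalled in §2.

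Let $Z$ be the centre of $A$, and let $R_0\subseteq Z$ be the subring generated by all $z\bar z$ with $z\in Z$. The ring $A$ is *quasi-finite* if every finite subset generates a module-finite $Z$-algebra.

### Previous results

The main theorem of [HVZ1] states that
$$[E(\mathfrak I),G(\mathfrak J)]=[E(\mathfrak I),E(\mathfrak J)]\tag{1}$$
when $A$ is quasi-finite and $n\ge3$. It extends the absolute results of Bak and Vavilov [BV1, BV2]. The strongest related results known to me are these.

- Under the same hypotheses, [HVZ2] extends (1) to multiple commutators in which at least one factor is elementary.
- Vavilov and Zhang [VZ] give generators for the right side of (1) over any form ring, for $n\ge3$. For (1) itself they still assume quasi-finiteness.
- For simply connected Chevalley groups of rank at least 2 over commutative rings, Stepanov [St] proves the analogue of inclusion (2) below. He also treats left-normed multiple commutators of congruence subgroups. His levels are ordinary ideals.
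- In finite dimension and for a single level, unitary $K_1$ is nilpotent-by-abelian [Ha, BHV], following Bak [Bak]. Voronetsky [Vo] recently treated the absolute case for isotropic reductive groups.
- Golubchik and Mikhalev [GM] proved an absolute normality theorem for unitary groups over PI rings. Some hypothesis on the ring is necessary, by Gerasimov [Ge].

### New results

Call $A$ *locally PI* if every finitely generated subring satisfies a monic polynomial identity. This class contains all quasi-finite rings and all subrings of matrix rings over commutative rings. It is strictly larger than the quasi-finite class. For example, $\left(\begin{smallmatrix}\mathbb Z[x]&\mathbb Z[x,y]\\0&\mathbb Z[y]\end{smallmatrix}\right)$ is not integral over its centre $\mathbb Z$. It has an involution exchanging the diagonal positions and the variables.

Call the form ring *admissible* if one of the following holds.

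- **(a)** $n\ge3$ and $A$ is locally PI.
- **(b)** $n=2$, $\Lambda A=A$, and $A$ is quasi-finite.
- **(c)** $n=2$, $\Lambda A=A$, $A$ is locally PI, and the elements $c-\bar c$ and $c^2-c$ ($c\in A$) generate the unit ideal. The last condition says that no involution-invariant ideal has index 2.

We also use the condition

- **(T)** The elements $c-\bar c$ ($c\in A$) generate the unit ideal.

It implies $\Lambda A=A$ (see §3). Following [St], put
$$EE(\mathfrak I,\mathfrak J)=[E(\mathfrak I),E(\mathfrak J)]\,E(\mathfrak I\circ\mathfrak J).$$
Subscripts denote localisation.

**Theorem A.** *Let $(A,\Lambda)$ be admissible, and let $a,b\in R_0$ generate the unit ideal. If $x\in G(\mathfrak I)$ and $y\in G(\mathfrak J)$ satisfy $x_a\in E(\mathfrak I_a)$ and $y_b\in E(\mathfrak J_b)$, then $[x,y]\in EE(\mathfrak I,\mathfrak J)$. In particular, taking $a=1$ and $b=0$,*
$$[E(\mathfrak I),G(\mathfrak J)]\le EE(\mathfrak I,\mathfrak J).\tag{2}$$
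*If $n\ge3$ or (T) holds, then $EE(\mathfrak I,\mathfrak J)=[E(\mathfrak I),E(\mathfrak J)]$. Thus (1) holds for every locally PI form ring if $n\ge3$, and for every locally PI form ring satisfying (T) if $n=2$.*

Problem 4 of [HVZ1] asks for (1) when $n=2$ and $\Lambda A+A\Lambda=A$. (The hypothesis is printed there as $\Lambda A+A\Lambda=\Lambda$. That reading allows $\Lambda=0$, and is refuted by part 3 below.)

**Theorem B.** *Let $n=2$.*

1. *Over every field there is a five-dimensional form algebra with $1\in\Lambda$ for which (1) fails.*
2. *Formula (1) holds for all form ideals of all quasi-finite form rings receiving a morphism from $(A,\Lambda)$ if and only if $A$ satisfies (T).*
3. *Inclusion (2) holds for all form ideals of all these form rings if and only if $\Lambda A=A$.*

Below, $[\![\,\cdots]\!]$ denotes a multiple commutator with any fixed bracketing.

**Theorem C.** *Let $A$ be quasi-finite, $n\ge3$ and $m\ge2$. Let $s_1,\dots,s_m\in R_0$ generate the unit ideal. Suppose $g_i\in G(\mathfrak I_i)$ and $(g_i)_{s_i}\in E((\mathfrak I_i)_{s_i})$ for all $i$. Then*
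$$[\![g_1,\dots,g_m]\!]\in[\![E(\mathfrak I_1),\dots,E(\mathfrak I_m)]\!].$$

The formula of [HVZ2] is the case where one $s_i$ is 1 and the others are 0.

Now let $R\subseteq Z$ be an involution-invariant subring. Let $S(\mathfrak I)$ consist of the $g\in G(\mathfrak I)$ that are *semilocally elementary*. This means that for each finite set of maximal ideals of $R$ there is $s\in R\cap R_0$, outside all of them, with $g_s\in E(\mathfrak I_s)$. This group plays the role of the special linear group.

**Corollary D.** *Let $A$ be quasi-finite, $n\ge3$ and $m\ge2$, and let $R$ have Bass–Serre dimension $d<\infty$. Let each $H_i$ be $S(\mathfrak I_i)$ or $G(\mathfrak I_i)$, with the first choice made at least $d+1$ times. Then*
$$[\![H_1,\dots,H_m]\!]=[\![E(\mathfrak I_1),\dots,E(\mathfrak I_m)]\!].$$

Problem 5 of [HVZ1] asks for this, in left-normed form, with all $H_i=G(\mathfrak I_i)$ and $m>d$. In §9 we show that this can fail for every $m$.

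I do not prove Theorem C for PI rings or for $n=2$. I also do not know whether the index 2 restriction in (c) can be dropped.

**Sources of ideas.** Dilation and patching are due to Quillen and Suslin, and doubling a ring along an ideal is classical. Lemmas 2 and 3 adapt Stepanov's splitting and extended dilation principles [St] to form rings. Proposition 8 is a version of Bak's localisation–completion argument [Bak], and the formulation with unimodular sequences is modelled on [St]. Proposition 7 overlaps with [BV1, BV2, GM]. I have not compared the hypotheses of [GM] in detail, and claim no priority for the cases of normality it covers. We need arbitrary form parameters, so a full proof is given.

## 2. Conventions

We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. "Invariant" means stable under the involution.

A *form ring* consists of a unital ring $A$ with involution, a central $\lambda$ with $\lambda\bar\lambda=1$, and an additive group $\Lambda$ such that
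$$\{c-\lambda\bar c\}\subseteq\Lambda\subseteq\{\alpha:\alpha=-\lambda\bar\alpha\},\qquad \bar c\Lambda c\subseteq\Lambda\quad(c\in A).$$
Morphisms preserve 1, the involution and $\lambda$, and map form parameter into form parameter. We often omit $\Lambda$ and write $G(A)$, $E(A)$. A quotient by an invariant ideal carries the image of $\Lambda$. An invariant subring $A'\ni\lambda$ carries $\Lambda\cap A'$.

For an invariant ideal $I$, put $I^0=\{z-\lambda\bar z:z\in I\}$. A *form ideal* $\mathfrak I=(I,\Gamma)$ is given by an additive group $\Gamma\subseteq I\cap\Lambda$ that contains $I^0$ and all $\bar z\Lambda z$ ($z\in I$), and satisfies $\bar c\Gamma c\subseteq\Gamma$ for all $c\in A$.

If $\mathfrak J=(J,\Delta)$, then $\mathfrak I\circ\mathfrak J=(L,\Theta)$. Here $L=IJ+JI$, and $\Theta$ is generated by $L^0$ and the elements $\bar\zeta\alpha\zeta$ with
$$(\alpha,\zeta)\in(\Lambda\times L)\cup(\Gamma\times J)\cup(\Delta\times I).\tag{3}$$

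A *scalar* is a central element $t=\bar t$ with $t\Lambda\subseteq\Lambda$. Elements of $R_0$ are scalars and preserve every $\Gamma$. Polynomial rings $(A[X],\Lambda[X])$ and localisations at scalars are form rings. Polynomial variables are always scalars.

On the right module $A^{2n}$ with basis $e_{\pm1},\dots,e_{\pm n}$, put
$$f(u,v)=\sum_{i>0}\bar u_iv_{-i},\qquad h(u,v)=f(u,v)+\lambda\overline{f(v,u)}.$$
The group $G(\mathfrak I)$ consists of the invertible $g\equiv1\pmod I$ that preserve $h$ and preserve $f(u,u)$ modulo $\Gamma$. The case $\mathfrak I=(A,\Lambda)$ gives $G$. Expanding $f(gu,gu)-f(u,u)$ in coordinates, the cross terms pair up into elements of $I^0$. So the last condition is equivalent to
$$f(ge_i,ge_i)\in\Gamma\quad\text{for all }i.\tag{4}$$
The subgroup $G(\mathfrak I)$ is normal in $G$ [BV2, Lemma 4.4].

Put $\nu_i=1$ for $i<0$ and $\nu_i=\bar\lambda$ for $i>0$. The short and long root elements are
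$$T_{ij}(\xi)=1+\xi e_{ij}-\nu_i\nu_j^{-1}\bar\xi e_{-j,-i}\quad(i\ne\pm j,\ \xi\in A),\qquad T_i(\alpha)=1+\nu_i\alpha e_{i,-i}\quad(\alpha\in\Lambda).$$
They are additive in their parameters and satisfy the following relations.

- (R1) $T_{ij}(\xi)=T_{-j,-i}(-\nu_i\nu_j^{-1}\bar\xi)$.
- (R2) $[T_{ij}(\xi),T_{jk}(\zeta)]=T_{ik}(\xi\zeta)$ if $|i|,|j|,|k|$ are distinct.
- (R3) $[T_{ij}(\xi),T_{j,-i}(\zeta)]=T_i(z-\lambda\bar z)$, where $z=\nu_i^{-1}\xi\zeta$.
- (R4) $[T_i(\alpha),T_{-i,j}(\zeta)]=T_{ij}(\nu_i\alpha\zeta)\,T_{-j}(-\bar\zeta\alpha\zeta)$.

The root subgroups $T_{ij}$ and $T_{ji}$ are *opposite*, as are $T_i$ and $T_{-i}$. Up to (R1), all other non-opposite pairs commute.

A root element has *level* $\mathfrak I$ if its parameter lies in $I$ (short case) or in $\Gamma$ (long case). The group $E$ is generated by all root elements, and $E(\mathfrak I)$ is the normal closure in $E$ of those of level $\mathfrak I$.

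For a scalar $t$, "level $t$" means level $(tA,t\Lambda)$. We write $G(A;t)$ and $E(A;t)$ for the corresponding groups, and $F(A;t)$ for the group generated by the root elements of level $t$. Since $E(A[X])=E(A[X];X)\,E(A)$, we have
$$w\in E(A[X]),\ w(0)=1\ \Longrightarrow\ w\in E(A[X];X).\tag{5}$$

## 3. Levels

For an invariant ideal $K$, put $K^\flat=K^0A$. If $\gamma\in K^0$, then $\bar\gamma=-\bar\lambda\gamma$ and $c\gamma+\gamma\bar c=c\gamma-\lambda\overline{c\gamma}\in K^0$. Hence $K^\flat$ is an invariant two-sided ideal. For $c\in A$ and $z\in K$,
$$cz-z\bar c=(cz-\lambda\overline{cz})-(z-\lambda\bar z)\bar c\in K^\flat.\tag{6}$$
In particular $A/A^\flat$ has trivial involution, is commutative, and has $\lambda=1$. As $A^\flat\subseteq\Lambda A$, condition (T) implies $\Lambda A=A$.

**Lemma 1.**

1. *If $n\ge3$ or (T) holds, then $E(\mathfrak I\circ\mathfrak J)\le[E(\mathfrak I),E(\mathfrak J)]$.*
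2. *In cases (a) and (c), the group $E$ is perfect.*

*Proof.* (1) The group $H=[E(\mathfrak I),E(\mathfrak J)]$ is normal in $E$. By (R3) it contains all $T_i(L^0)$. It suffices to show that it contains all $T_{ij}(L)$, since (R4) applied to the pairs (3) then gives $T_i(\Theta)\subseteq H$. For $n\ge3$, use (R2).

For $n=2$, apply (R4) with $(\alpha,\zeta)$ in $L^0\times A$, $I^0\times J$ or $J^0\times I$. In each case the commutator lies in $H$ and $\bar\zeta\alpha\zeta\in L^0$. Using (R1) as well, we get $T_{ij}(L')\subseteq H$ for the ideal
$$L'=L^\flat+I^\flat J+JI^\flat+J^\flat I+IJ^\flat.$$
For $\xi\in I$ and $\zeta\in J$, three applications of (6) give
$$c\xi\zeta\equiv\xi\bar c\zeta\equiv\xi\zeta c\equiv\bar c\xi\zeta\pmod{L'}.$$
The same holds with $I$ and $J$ exchanged. So $(c-\bar c)L\subseteq L'$, and (T) gives $L'=L$.

(2) For $n\ge3$ this follows from part 1. In case (c), fix $i\ne\pm j$ and let $\pi(\xi)$ be the class of $T_{ij}(\nu_i\xi)$ in $E/[E,E]$. The argument above, with $I=J=A$, shows without using (T) that $\pi$ vanishes on $A^\flat$.

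By (R4), for $\alpha\in\Lambda$ the value $\pi(\alpha\zeta)$ depends only on $\bar\zeta\alpha\zeta$. Comparing the pairs $(\bar c\alpha c,\zeta)$ and $(\alpha,c\zeta)$ gives $\pi(\alpha(c^2-c)\zeta)=0$. Since $\Lambda A=A$ and $A/A^\flat$ is commutative, $\pi$ vanishes on the ideal generated by $A^\flat$ and all $c^2-c$. This ideal is $A$. So the short root elements lie in $[E,E]$, and by (R4) so do the long ones. ∎

## 4. Doubles and squares

The *double* of $A$ along $\mathfrak I$ is
$$D(\mathfrak I)=\{(c,c+z):c\in A,\ z\in I\}\subseteq A^2,$$
with form parameter $\{(\alpha,\alpha+\gamma):\alpha\in\Lambda,\ \gamma\in\Gamma\}$.

Embed $A$ diagonally in $A^4$, and put $\sigma=(0,1,0,1)$ and $\tau=(0,0,1,1)$. The *square* of $A$ along $\mathfrak I,\mathfrak J$ is
$$B=A\oplus\sigma I\oplus\tau J\oplus\sigma\tau L,\qquad \Lambda_B=\Lambda\oplus\sigma\Gamma\oplus\tau\Delta\oplus\sigma\tau\Theta.$$
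This is a form ring. Indeed, $\Lambda_B\supseteq B^0$, and $\bar c\beta c$ is additive in $c\in B$ and in $\beta\in\Lambda_B$ modulo $B^0$. So it is enough to check $\bar c\beta c\in\Lambda_B$ on the summands, where it follows from the definitions of a form ideal and of $\Theta$. The same check applies to the double.

There are morphisms
$$D(\mathfrak I)\to B,\ (c,d)\mapsto(c,d,c,d),\qquad D(\mathfrak J)\to B,\ (c,d)\mapsto(c,c,d,d).$$
Both constructions commute with polynomial extension and with localisation in $R_0$.

**Lemma 2.** *Let $x\in G(\mathfrak I)$ and $y\in G(\mathfrak J)$.*

1. *The element $(1,x)$ lies in $G(D(\mathfrak I))$. It lies in $E(D(\mathfrak I))$ if and only if $x\in E(\mathfrak I)$.*
2. *The elements $\tilde x=(1,x,1,x)$ and $\tilde y=(1,1,y,y)$ lie in $G(B)$, and $[x,y]\in G(\mathfrak I\circ\mathfrak J)$.*
3. *If $[\tilde x,\tilde y]\in E(B)$, then $[x,y]\in EE(\mathfrak I,\mathfrak J)$.*

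*Proof.* (1) The first claim follows from (4). By additivity of root elements, $E(D(\mathfrak I))=\{(e,eu):e\in E,\ u\in E(\mathfrak I)\}$. This gives the second.

(2) Use part 1 and the two morphisms. Then apply (4) to $[\tilde x,\tilde y]=(1,1,1,[x,y])\in G(B)$.

(3) Consider four subgroups of $E^4$: the diagonal $P$, and
$$U=\{(1,u,1,u)\},\qquad V=\{(1,1,v,v)\},\qquad W=\{(1,1,1,w)\},$$
where $u\in E(\mathfrak I)$, $v\in E(\mathfrak J)$ and $w\in EE(\mathfrak I,\mathfrak J)$. The group $W$ is normal in $E^4$, the group $P$ normalises $U$ and $V$, and $[U,V]\le W$. Hence $PUVW$ is a group. It contains every root element over $B$, so
$$(1,1,1,[x,y])=(e,eu,ev,euvw)$$
for some $e,u,v,w$. The first three coordinates give $e=u=v=1$. Thus $[x,y]=w$. ∎

## 5. Localisation

In this section we assume that $n\ge3$, or that $n=2$ and $\Lambda A=A$. This assumption passes to the target of any morphism.

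**Lemma 3 (dilation).** *Let $b,t$ be scalars of $A$, with $t$ not a zero divisor. Let $w\in G(A)$ satisfy $w\equiv1\pmod{tA}$ and $w_b\in E(A_b;t)$. Then there is $k\ge1$ with the following property. If $\phi:A\to A'$ is a morphism, $\phi(b)$ is a scalar, and $\phi(t)=\phi(b)^kr$ for a scalar $r$, then $\phi(w)\in E(A')$.*

*Proof.* Let $C$ be a form ring over $A$, $s$ a scalar of $C$, and $z$ a root element over $C$. We claim that
$${}^zF(C;s^3)\le F(C;s).\tag{7}$$
By the relations, $z$ conjugates any non-opposite root element of level $s$ into $F(C;s)$. So it suffices to write each root element of level $s^3$ as a product of level $s$ elements from other root subgroups.

For a long root, use (R4) with parameters $(s\alpha,s)$. For a short root and $n\ge3$, use (R2). For a short root and $n=2$, write the parameter as a sum of terms $s^3\nu_i\alpha\zeta$, with $\alpha$ in the form parameter, and use (R4) with parameters $(s^2\alpha,s\zeta)$. This proves (7).

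Write $w_b$ as a product of conjugates of level $t$ root elements, by words of length at most $l$ in root elements. Put $N=3^l$ and
$$C_m=A[Y,S]/(q_m),\qquad q_m=t-(b^mS)^NY.$$
Applying (7) $l$ times shows that, over $(C_0)_b$, the element $w$ is a product of root elements of level $S$. For large $m$, the morphism $C_0\to C_m$ with $S\mapsto b^mS$ clears the denominators of their parameters. So there is $p\in F(C_m;S)$ with $w_b=p_b$.

Both $w$ and $p$ are congruent to 1 modulo $S$. Thus $w-p=SQ$ for a matrix $Q$ over $C_m$, and $b^jSQ=0$ for some $j\ge1$.

The element $S$ is not a zero divisor in $C_m$. Indeed, suppose $Su=q_mv$ in $A[Y,S]$. Setting $S=0$ gives $t\,v|_{S=0}=0$, so $S$ divides $v$, and $u\in(q_m)$. Therefore $b^jQ=0$.

Take $k=(m+j)N$. A morphism $\phi$ as in the statement extends to $C_m$ by $S\mapsto\phi(b)^j$ and $Y\mapsto r$. It kills $SQ$, so $\phi(w)=\phi(p)\in E(A')$. ∎

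**Lemma 4 (patching).** *Let $R$ be a ring of scalars of $A$. Let $w\in G(A[X])$ satisfy $w(0)=1$ and $w_{\mathfrak m}\in E(A_{\mathfrak m}[X])$ for all maximal ideals $\mathfrak m$ of $R$. Then $w(1)\in E(A)$.*

*Proof.* For each $\mathfrak m$ there is $b\notin\mathfrak m$ with $w_b\in E(A_b[X])$. By (5), Lemma 3 applies to $w(X+Y)w(X)^{-1}$ with $t=Y$. It gives $k$ such that
$$w(c+b^kr)\,w(c)^{-1}\in E(A)\qquad(c,r\in R).$$
Write $1=\sum b_i^{k_i}r_i$ with finitely many of these powers, and telescope. ∎

Let $M=M(A)$ be the subgroup of $G$ stabilising both $e_1A$ and $e_{-1}A$. Let $G^{[k]}$ be the subgroup fixing all $e_j$ with $j\ne\pm k$. It is the unitary group of the $k$-th hyperbolic plane. The next lemma is standard.

**Lemma 5.**

1. *If the entry $g_{11}$ of $g\in G$ is a unit, then $g\in EM$.*
2. *The group $M$ normalises $E$.*
3. *If $A$ is semilocal, then $G=EM=E\,G^{[k]}$ for every $k$.*

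*Proof.* (1) Put $u=ge_1$. Multiplying $g$ on the left by elements $T_{j1}$, make $u_j=0$ for $j\ne\pm1$. Then $\bar u_1u_{-1}\in\Lambda$, so $u_{-1}u_1^{-1}\in\Lambda$, and $T_{-1}$ clears $u_{-1}$.

Now $h(ge_1,ge_{-1})=1$ shows that the $(-1)$-coordinate of $ge_{-1}$ is a unit. Clear its other coordinates in the same way with $T_{j,-1}$ and $T_1$, which fix $e_1$. The result lies in $M$.

(2) Let $U^\pm\le G$ fix $e_{\pm1}$ and act trivially on $e_{\pm1}^\perp/e_{\pm1}A$. The group $M$ normalises $U^\pm$, and $M\cap U^\pm=1$. The clearing argument therefore shows that $U^\pm$ is generated by the $T_{j,\mp1}$ and $T_{\pm1}$. By (R2) and (R4), $U^+$ and $U^-$ generate $E$.

(3) We find a vector in $Ege_1$ whose first coordinate is a unit. Root elements and units lift modulo the Jacobson radical, so we may assume that $A$ is semisimple.

In a semisimple ring, for any $c,d$ there is $\xi$ with $A(c+\xi d)=Ac+Ad$. To see this for matrices over a division ring, keep a maximal independent set of rows of $c$, and add suitable rows of $d$ to the others.

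Choose $u\in Ege_1$ with $Au_1$ maximal. Since $T_{1j}(\xi)$ replaces $u_1$ by $u_1+\xi u_j$, every such $u$ has $u_j\in Au_1$ for $j\ne\pm1$. Use $T_{21}$ to arrange $u_2=0$. Then $T_{12}(1)$ keeps $u_1$ and replaces $u_{-2}$ by $u_{-2}-u_{-1}$, so $u_{-1}\in Au_1$ too. As $u$ is unimodular, $u_1$ is a unit. Thus $G=EM$.

We have $M\cong A^\times\times\mathrm{GU}(2n-2,A,\Lambda)$, and the proof of $G=EM$ used only $n\ge2$. By induction, each $g$ is the product of an elementary matrix, a diagonal unitary matrix and an element of $G^{[n]}$. By Whitehead's lemma, the diagonal unitary matrix with entries $u,u^{-1}$ in positions $i,n$, and 1 in the other positive positions, is elementary. Hence $G=E\,G^{[n]}$. Permuting the planes gives every $k$. ∎

**Lemma 6.** *Let $R$ be a ring of scalars. If $g_{\mathfrak m}\in E(A_{\mathfrak m})M(A_{\mathfrak m})$ for all maximal ideals $\mathfrak m$ of $R$, then $g$ normalises $E$.*

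*Proof.* By Lemma 5(2), $g$ normalises each $E(A_{\mathfrak m}[X])$. Apply Lemma 4 to ${}^{g^{\pm1}}T(X\xi)$, for each root element $T(\xi)$. ∎

## 6. Normality over PI rings

The centre $Z$ is integral over $R_0$, because $z\bar z$ and $z+\bar z=(1+z)(1+\bar z)-1-z\bar z$ lie in $R_0$. Suppose primes $\mathfrak P,\mathfrak Q$ of $Z$ lie over the same prime $\mathfrak p$ of $R_0$. Taking norms shows $\mathfrak Q\subseteq\mathfrak P\cup\bar{\mathfrak P}$, so $\mathfrak Q$ is $\mathfrak P$ or $\bar{\mathfrak P}$. Thus $Z_{\mathfrak p}$ is semilocal, and so is every module-finite $Z_{\mathfrak p}$-algebra.

If $A$ is quasi-finite, then $A_{\mathfrak p}$ is a directed union of such invariant subalgebras. Hence Lemma 5(3) gives
$$G(A_{\mathfrak p})=E(A_{\mathfrak p})M(A_{\mathfrak p})=E(A_{\mathfrak p})G^{[k]}(A_{\mathfrak p})\qquad(A\text{ quasi-finite}).\tag{8}$$

We use three standard facts about PI rings.

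- **(P1)** The nil radical of a finitely generated PI ring is nilpotent (Braun [Br]).
- **(P2)** A finitely generated PI ring satisfies the ascending chain condition on semiprime ideals (Procesi; see [Pr], [Ro]).
- **(P3)** A nonzero semiprime PI ring $A$ has a central element $c\ne0$ such that $cA$ lies in a finitely generated $Z$-submodule of $A$ (see [Ro, Chapter 1]).

To recall why (P3) holds, let $d$ be the largest PI degree of a prime quotient of $A$. Take a nonzero value $c=p(a_1,\dots,a_{d^2};b_1,\dots)$ of Razmyslov's multilinear central polynomial, which is alternating in its first $d^2$ variables. Multilinear polynomials alternating in $d^2+1$ variables vanish on $A$. Alternating $p(a_1,\dots,a_{d^2};b_1,\dots)\,a_0$ in $a_0,\dots,a_{d^2}$ therefore gives $ca_0\in\sum_{i\ge1}Za_i$ for every $a_0\in A$.

**Proposition 7.** *If $(A,\Lambda)$ is admissible, then $E$ is normal in $G$.*

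*Proof.* For quasi-finite $A$, use (8) and Lemma 6. Now consider cases (a) and (c).

Given $g\in G$ and $e\in E$, choose a finitely generated invariant subring containing $\lambda$, the entries of $g^{\pm1}$ and the parameters in a factorisation of $e$. In case (c), include also finitely many elements witnessing the two unit ideal conditions. This reduces us to a finitely generated PI ring $A$. By Lemma 1(2), the elementary group of every quotient of $A$ is perfect. Call a quotient *good* if its elementary group is normal.

**Step 1: reduction to semiprime rings.** For an invariant ideal $K$, the kernel of $G(A)\to G(A/K)$ is $G_K=G(K,K\cap\Lambda)$. The map on elementary groups is onto. So if $A/K$ is good, then
$${}^gE\le E\,G_K\qquad(g\in G).\tag{9}$$
If also $K^2=0$, then $G_K$ is abelian, and it normalises $E$ by Lemma 5(1, 2). The perfect group ${}^gE$ has trivial image in the abelian group $EG_K/E$, so $A$ is good. By iteration, goodness lifts through nilpotent invariant ideals.

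Suppose $A$ is not good. By (P1), its quotient by the nil radical is not good. By (P2), there is an invariant semiprime ideal maximal among those whose quotient is not good. Replace $A$ by that quotient.

Now $A$ is nonzero and semiprime. By maximality and (P1), the quotient $A/K$ is good for every nonzero invariant ideal $K$. We fix $g\in G$ and show that $H={}^gE$ lies in $E$. This will be a contradiction.

**Step 2: choice of a scalar.** The central elements $c$ for which $cA$ lies in a finitely generated $Z$-submodule of $A$ form an invariant ideal $\mathfrak c$ of $Z$. By (P3), choose $0\ne c\in\mathfrak c$. Since $A$ is semiprime, $Z$ is reduced, so $c^2=(c+\bar c)c-c\bar c\ne0$. Hence $\mathfrak c\cap R_0\ne0$.

Choose a prime $\mathfrak p$ of $R_0$ not containing $\mathfrak c\cap R_0$. Then $A_{\mathfrak p}$ is finite over $Z_{\mathfrak p}$, hence semilocal. By Lemma 5(3) and clearing denominators, there is $s\in(\mathfrak c\cap R_0)\setminus\mathfrak p$ with
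$$g_s\in E(A_s)M(A_s).\tag{10}$$
This $s$ is not nilpotent.

**Step 3: if $k\ge2$, every form ideal $\mathfrak K=(s^kA,\Gamma)$ satisfies**
$$[E,G(\mathfrak K)]\le E(\mathfrak K).\tag{11}$$
Let $x\in G(\mathfrak K)$ and $D=D(\mathfrak K)$. We check the hypothesis of Lemma 6 for $(1,x)\in G(D)$, at each maximal ideal $\mathfrak m$ of the diagonally embedded ring $R_0$.

If $s\notin\mathfrak m$, then $D_{\mathfrak m}=A_{\mathfrak m}\times A_{\mathfrak m}$ is semilocal, and Lemma 5(3) applies.

Suppose $s\in\mathfrak m$. Write $x_{11}=1+sz$ with $z\in sA$. Choose a finitely generated $Z$-submodule $N\subseteq A$ containing 1 and $sA$. Then $zN\subseteq N$, so $z$ is integral over $Z$, and hence over $R_0$. Thus $s$ lies in the Jacobson radical of the finite commutative algebra $(R_0)_{\mathfrak m}[z]$, and $x_{11}$ is a unit of $A_{\mathfrak m}$. Its inverse is congruent to 1 modulo $s^kA_{\mathfrak m}$. So $(1,x_{11})$ is a unit of $D_{\mathfrak m}$, and Lemma 5(1) applies.

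Therefore $(1,x)$ normalises $E(D)$. For $e\in E$ we get $(1,[e,x])=[(e,e),(1,x)]\in E(D)$. Lemma 2(1) now gives (11).

**Step 4: for some $k\ge2$ we have ${}^gF(A;s^k)\le E$.** We need one exponent that works for all root parameters. Let $P$ be the form ring of all functions $A\to A$, whose form parameter consists of the $\Lambda$-valued functions. Embed $A$ as the constants.

For each of the finitely many root subgroups $T$, choose $\xi\in P$ whose values are exactly the allowed parameters of $T$. Put $w={}^gT(X\xi)\in G(P[X])$. By (10), Lemma 5(2) and (5), we have $w_s\in E(P_s[X];X)$.

Apply Lemma 3 with $b=s$ and $t=X$. Use the morphisms $P[X]\to A$ that evaluate at a point and send $X$ to $s^k$, with $k$ large. This proves the claim.

**Step 5: conclusion.** Take $k$ as in Step 4, and put
$$\mathfrak K=(s^kA,s^k\Lambda),\qquad \mathfrak K'=(s^kA,\ s^kA\cap\Lambda).$$
By (9), $H\le E\,G(\mathfrak K')$. By (11), $E$ is normal in this group. Directly from the definition, $\mathfrak K'\circ\mathfrak K'\subseteq\mathfrak K$. As $H$ is perfect, Lemma 2(2) gives
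$$H\le E\,[G(\mathfrak K'),G(\mathfrak K')]\le E\,G(\mathfrak K).$$

The subgroup $H\cap E$ is normal in $H={}^gE$ and contains ${}^gF(A;s^k)$. So it contains ${}^gE(\mathfrak K)$. By (11) and the normality of $G(\mathfrak K)$,
$$[H,G(\mathfrak K)]={}^g[E,G(\mathfrak K)]\le{}^gE(\mathfrak K)\le E.$$
Thus the image of $H$ in $E\,G(\mathfrak K)/E$ is central. It is also perfect, hence trivial. So $H\le E$. ∎

## 7. Proof of Theorem A

Let $\mathcal C$ be one of the classes (a), (b), (c), or the class of quasi-finite form rings with $n\ge3$.

Each class is closed under polynomial extensions, localisations at scalars, doubles and squares. For the PI condition, use multilinear identities. For quasi-finiteness, the only point to check is that a finitely generated subalgebra of a module-finite $Z$-algebra is module-finite. This follows by descending the generators and structure constants to a finitely generated, hence Noetherian, subring of $Z$.

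For $A\in\mathcal C$, call $x\in G(A)$ *inert* if
$$[\phi(x),G(C)]\subseteq E(C)\quad\text{for every morphism }\phi:A\to C\text{ with }C\in\mathcal C.$$
Images of inert elements are inert. By Proposition 7, the inert elements form a subgroup containing $E(A)$.

Call $x\in G(\mathfrak I)$ *$\mathfrak I$-inert* if $(1,x)$ is inert over $D(\mathfrak I)$. These elements form a subgroup containing $E(\mathfrak I)$.

**Proposition 8.** *Let $A\in\mathcal C$, and let $a,b\in R_0$ satisfy $a+b=1$. Let $x\in G(\mathfrak I)$ and $y\in G(\mathfrak J)$. Suppose that*

- *$x_a=p(1/a)$ for some $\mathfrak I[X]$-inert element $p\in G(\mathfrak I[X])$;*
- *$y_b$ is $\mathfrak J_b$-inert.*

*Then $[x,y]\in EE(\mathfrak I,\mathfrak J)$.*

*Proof.* Pass to the square $B$. The elements $\tilde p\in G(B[X])$ and $\tilde y_b\in G(B_b)$ are inert, being images of inert elements over doubles.

Put $t=1-aX$ and $g=\tilde p^{-1}\tilde x\in G(B[X])$. Since $B[X]/(t)=B_a$, we have $g\equiv1\pmod t$. Multiplication by $t$ is injective on $B[X]$ and on $(B/\Lambda_B)[X]$, because $t$ has constant term 1. Hence $\Lambda_B[X]\cap tB[X]=t\Lambda_B[X]$. By (4), $g\in G(B[X];t)$.

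Let $w=[g,\tilde y]$, so that $w\equiv1\pmod t$. Over the double of $B_b[X]$ along level $t$, the element
$$(1,w_b)=[(1,g_b),(\tilde y_b,\tilde y_b)]$$
is elementary, because $\tilde y_b$ is inert. By Lemma 2(1), $w_b\in E(B_b[X];t)$.

Take $k$ from Lemma 3, and substitute $X=r=1+b+\dots+b^{k-1}$. Then $t$ becomes $b^k$, so $[g(r),\tilde y]\in E(B)$. Since $\tilde x=\tilde p(r)g(r)$ and $\tilde p(r)$ is inert,
$$[\tilde x,\tilde y]={}^{\tilde p(r)}[g(r),\tilde y]\cdot[\tilde p(r),\tilde y]\in E(B).$$
Apply Lemma 2(3). ∎

*Proof of Theorem A.* Replacing $a$ and $b$ by multiples, we may assume $a+b=1$. The substitution $X\mapsto1/a$ maps $E(\mathfrak I[X])$ onto $E(\mathfrak I_a)$, because all root parameters lift. So $x_a=p(1/a)$ with $p\in E(\mathfrak I[X])$, and Proposition 8 applies. The remaining assertions follow from Lemma 1(1) and $E(\mathfrak J)\le G(\mathfrak J)$. ∎

## 8. Multiple commutators

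In this section $n\ge3$, and $\mathcal C$ is the class of quasi-finite form rings. We use the following result.

**Theorem** (Vavilov–Zhang [VZ, Theorem 1]). *For any form ring and $n\ge3$, the group $[E(\mathfrak I),E(\mathfrak J)]$ is generated by $E(\mathfrak I\circ\mathfrak J)$ and the commutators $[T(\xi),T'(\zeta)]$ of opposite root elements of levels $\mathfrak I$ and $\mathfrak J$.*

**Lemma 9.** *Put $\mathfrak L=\mathfrak I\circ\mathfrak J$. Every element of $[E(\mathfrak I),E(\mathfrak J)]$ is $\mathfrak L$-inert.*

*Proof.* By the theorem just quoted, it suffices to treat $x=[T(\xi),T'(\zeta)]$. By Lemma 2,
$$w(X)=\bigl(1,[T(X\xi),T'(\zeta)]\bigr)\in G(D(\mathfrak L)[X]).$$
We have $w(0)=1$ and $w(1)=(1,x)$. Opposite root elements involve at most two hyperbolic planes. Since $n\ge3$, there is $k$ such that rows and columns $\pm k$ of $w$ are those of the identity.

Take a morphism $D(\mathfrak L)\to C$ with $C\in\mathcal C$, and take $g\in G(C)$. Write $w$ also for its image over $C[X]$. Let $\mathfrak m$ be a maximal ideal of the ring $R_0$ of $C$. By (8), $g_{\mathfrak m}=ev$ with $e\in E(C_{\mathfrak m})$ and $v\in G^{[k]}(C_{\mathfrak m})$. As $v$ commutes with $w$, Proposition 7 gives
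$$[w,g]_{\mathfrak m}=[w_{\mathfrak m},e]\in E(C_{\mathfrak m}[X]).$$
By Lemma 4, $[w(1),g]\in E(C)$. ∎

*Proof of Theorem C.* Write the commutator as $[x,y]$, where $x$ involves $g_1,\dots,g_l$ and $y$ involves $g_{l+1},\dots,g_m$. Let $\mathfrak I$ and $\mathfrak J$ be the corresponding $\circ$-products of the $\mathfrak I_i$, bracketed like $x$ and $y$. By Lemma 2(2), $x\in G(\mathfrak I)$ and $y\in G(\mathfrak J)$. We prove by induction on $m$, for all quasi-finite form rings, that
$$[x,y]\in[E(\mathfrak I),E(\mathfrak J)].\tag{12}$$
By repeated use of Lemma 1(1), the right side lies in $[\![E(\mathfrak I_1),\dots,E(\mathfrak I_m)]\!]$. So (12) suffices.

Choose $a\in(s_1,\dots,s_l)$ and $b\in(s_{l+1},\dots,s_m)$ in $R_0$ with $a+b=1$.

If $l=1$, then $x_a\in E(\mathfrak I_a)$, so $x_a$ lifts to an element $p\in E(\mathfrak I[X])$.

If $l>1$, write $\mathfrak I=\mathfrak I'\circ\mathfrak I''$ according to the outer bracket of $x$. Over $A_a$, the elements $s_1,\dots,s_l$ generate the unit ideal. By induction, $x_a\in[E(\mathfrak I'_a),E(\mathfrak I''_a)]$. So $x_a$ lifts to an element $p\in[E(\mathfrak I'[X]),E(\mathfrak I''[X])]$.

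In both cases $p$ is $\mathfrak I[X]$-inert, by Lemma 9 in the second. The same two cases over $A_b$ show that $y_b$ is $\mathfrak J_b$-inert. Proposition 8 and Lemma 1(1) give (12). ∎

*Proof of Corollary D.* By (2), relative elementary subgroups are normal over $A$ and its localisations. So $S(\mathfrak I)$ is a normal subgroup of $G$ containing $E(\mathfrak I)$. This gives the inclusion $\supseteq$.

Since the $H_i$ are normal, the left side is generated by the elements $[\![g_1,\dots,g_m]\!]$ with $g_i\in H_i$. Fix such elements, and choose $d+1$ indices $i$ with $H_i=S(\mathfrak I_i)$.

By definition of the Bass–Serre dimension, $\operatorname{Max}R$ is a finite union of irreducible Noetherian subspaces of dimension at most $d$. Pick a point in each. For the first chosen index, take $s_i\in R\cap R_0$ outside these points with $(g_i)_{s_i}\in E((\mathfrak I_i)_{s_i})$. The zero set of $s_i$ is a finite union of irreducible Noetherian subspaces of dimension at most $d-1$. Repeat on this zero set with the next chosen index.

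After $d+1$ steps no common zero remains. The chosen $s_i$ generate the unit ideal of $R$, hence of $Z$, and hence of $R_0$ by integrality. Put $s_i=0$ for the other indices and apply Theorem C. ∎

## 9. Counterexamples

### Proof of Theorem B(1)

Let $k$ be a field and
$$A=k\langle x,y\rangle/(x^2,y^2,xyx,yxy),$$
with basis $1,x,y,xy,yx$. Give it the $k$-linear involution with $\bar x=-x$ and $\bar y=-y$. Put
$$\lambda=-1,\qquad\theta=xy+yx,\qquad\Lambda=k+k\theta.$$
The elements of $\Lambda$ are symmetric, and $c+\bar c$, $\bar cc$ and $\bar c\theta c$ lie in $\Lambda$ for all $c$. So $\Lambda$ is a form parameter. Take
$$\mathfrak I=(AxA,k\theta),\qquad\mathfrak J=(AyA,k\theta).$$

Order the basis as $e_1,e_2,e_{-1},e_{-2}$, and put $\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $W$ be the space of matrices
$$P=\begin{pmatrix}N&\beta\omega\\ \gamma\omega&N^{\mathsf T}\end{pmatrix},\qquad N\in M_2(k),\quad \operatorname{tr}N=0,\quad\beta,\gamma\in k.$$
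Let $\Omega$ be the Gram matrix of $h$. Then $P\in W$ exactly when $\Omega P$ is alternating and the Pfaffian of $\Omega P+X\Omega$ has no linear term in $X$. Hence $W$ is stable under conjugation by $\mathrm{Sp}_4(k)$.

Each root element of level $\mathfrak I$ has the form $1+xP+(\text{terms of degree }2)$ with $P\in W$. Multiplying such elements adds the matrices $P$, and conjugation by $E$ acts on $P$ through $\mathrm{Sp}_4(k)$. So every element of $E(\mathfrak I)$ has this form. The same holds for $E(\mathfrak J)$, with $y$ in place of $x$.

Thus $[E(\mathfrak I),E(\mathfrak J)]$ is generated by elements
$$1+xy\,PP'-yx\,P'P\qquad(P,P'\in W).$$
Define $\ell(Q)=Q_{12}+Q_{-2,-1}$. Then
$$\ell(PP')=(NN'+N'N)_{12}=0,$$
since the anticommutator of two traceless $2\times2$ matrices is scalar. So $\ell$ vanishes on the coefficient of $xy$ in every element of $[E(\mathfrak I),E(\mathfrak J)]$.

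On the other hand, $v=\operatorname{diag}(1,1+y,1,1+y)$ lies in $G(\mathfrak J)$, and
$$[T_{12}(x),v]=T_{12}(xy)=1+xy\,e_{12}-yx\,e_{-2,-1}.$$
The coefficient of $xy$ is $e_{12}$, and $\ell(e_{12})=1$. So (1) fails. ∎

### Proof of Theorem B(2, 3)

Both conditions pass to targets of morphisms, so they are sufficient by Theorem A.

Suppose $\Lambda A\ne A$. By §3, $A$ maps onto a field $k$ with trivial involution, $\lambda=1$ and $\Lambda\mapsto0$. Hence it maps to the form ring $(k[X,Y],0)$, whose unitary group is the split orthogonal group $\mathrm O_4(k[X,Y])$.

Left and right multiplication on $2\times2$ matrices, with the determinant as quadratic form, gives a homomorphism $\mathrm{SL}_2\times\mathrm{SL}_2\to\mathrm O_4$ over $k[X,Y]$. It maps $E_2\times E_2$ onto $E$, and its kernel $\{\pm(1,1)\}$ lies in $E_2\times E_2$. By Suslin's refinement of Cohn's theorem [Su], $E_2(k[X,Y])$ is not normal in $\mathrm{SL}_2(k[X,Y])$. So $E$ is not normal in $G$, and both (1) and (2) fail for the unit form ideals. This proves part 3.

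Suppose (T) fails. Then $A$ maps onto a field $k$ with trivial involution, in which $\lambda=\pm1$. If $\lambda=-1$ in $k$, then $(A,\Lambda)$ maps to the counterexample of part 1. Otherwise $\lambda=1\ne-1$, so $\Lambda$ maps to 0. Then $\Lambda A\ne A$, and the preceding counterexample applies. This proves part 2. ∎

### Problem 5 of [HVZ1] is false as stated

Fix $n\ge2$, and let $R$ be the ring of real polynomial functions on the sphere $S^{2n-1}$. It is Noetherian of dimension $2n-1$. Take $A=R\times R$ with the exchange involution, $\lambda=1$ and $\Lambda=\{(r,-r)\}$. The first projection identifies $G$ with $\mathrm{GL}_{2n}(R)$ and maps $E$ into $E_{2n}(R)$. We detect non-elementary matrices topologically, in the manner of van der Kallen [vdK].

For $g\in\mathrm{SL}_{2n}(R)$, let $\deg g$ be the degree of the map
$$S^{2n-1}\to\mathbb R^{2n}\setminus\{0\},\qquad v\mapsto g(v)e_1.$$
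This is a homomorphism, because pointwise multiplication induces addition in $\pi_{2n-1}(\mathrm{SL}_{2n}(\mathbb R))$. It vanishes on elementary matrices, which are null-homotopic.

Let $\rho=\operatorname{diag}(1,\dots,1,-1)$. It fixes $e_1$ and reverses orientation. So $\deg({}^\rho g)=-\deg g$, and $\deg[g,\rho]=2\deg g$.

Take $g(v)=(1-2vv^{\mathsf T})\rho$. Then $g(v)e_1=e_1-2v_1v$ defines a self-map of the sphere. The point $-e_1$ is a regular value with preimages $\pm e_1$. The two local degrees agree, since the map is even and the antipodal map of $S^{2n-1}$ preserves orientation. So $\deg g=\pm2$.

The left-normed commutator $[\dots[[g,\rho],\rho],\dots,\rho]$ with $m$ entries therefore has degree $\pm2^m$, and is not elementary. Thus no term of the lower central series of $G$ lies in $E$. In particular, the groups $S(\mathfrak I_i)$ in Corollary D cannot all be replaced by $G(\mathfrak I_i)$, however large $m$ is.
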